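# Classifying $G$-crossed braided tensor categories in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $G$-crossed extensions of a unitary modular tensor category $\mathcal C$ can be classified in quasi-polynomial time. The input is the $F$- and $R$-symbols of $\mathcal C$ and the multiplication table of a finite group $G$. The algorithm finds every symmetry action, evaluates both obstructions, and returns the complete basic data of each extension, exactly once up to relabeling and gauge transformations. For input of size $n$ it takes $2^{O(\log^3 n)}$ algebraic steps, which is optimal up to the constant in the exponent. The main step is a linearization theorem: the braided equivalences between two unitary modular tensor categories form a basis of a space cut out by explicit linear equations on state spaces of logarithmic genus. In particular, equivalence of such categories, with arbitrary fusion multiplicities, is decidable in time $n^{O(\log n)}$.

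## I. Introduction

A $(2+1)$D topological phase with finite symmetry group $G$ is described by a $G$-crossed braided tensor category (BTC) $\mathcal C_G^\times$ [1–3]. Its trivial sector is a unitary modular tensor category (UMTC) $\mathcal C$ of anyons, and its other sectors contain the symmetry defects. The extensions of $\mathcal C$ are organized by a symmetry action $\rho$, two obstructions, and torsors over $H^2_{[\rho]}(G,\mathcal A)$ and $H^3(G,\mathrm U(1))$, where $\mathcal A$ is the group of Abelian anyons [2]. Aasen, Bonderson and Knapp made the torsor actions explicit [4]. From one extension, their formulas produce all the others with the same $\rho$.

Three tasks remain before this becomes a classification that one can compute. One must find all symmetry actions, construct a first extension for each, and decide which of the resulting theories coincide. The first and third tasks ask for all solutions of a large system of nonlinear matrix equations, together with an unknown permutation of the anyons. Modular data do not suffice for either. There are "soft" symmetries that permute no anyons [5], and Kobayashi and Barkeshli have asked for a systematic way to find them [6]. There are also inequivalent UMTCs with the same modular data [7], and even with the same invariants of all two-component links [8].

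Here we carry out all three tasks, for every UMTC and every finite group. The main idea is that a short row of random probe anyons can absorb a longer row of anyon pairs without annihilating any state. It follows that an equivalence of UMTCs is determined *linearly* by its action in a genus logarithmic in the global dimension. We use this to replace the nonlinear equations by linear ones.

The closest earlier work on the equivalence problem is by Hagge and Titsworth [9]. They prove that invariant polynomials separate fusion categories, and they give a fast test for multiplicity-free categories once the relabeling is fixed. We know of no earlier subexponential bound for the general problem. The abstract classification of extensions and their equivalences comes from Refs. [2,10,11], and our Sections V and VI make it effective. Defect fusion rules were computed in Ref. [12] and absolute anomalies in Ref. [13]. Related algorithms compute dual categories [14], centers [15], and $F$-symbols from modular data [16]. Our probe argument is an anyonic analogue of the random subproducts of Erdős and Rényi [17], and Section IV B follows the pattern of Tannakian reconstruction [18].

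Section II states the results. Section III contains the probe argument, and Section IV deduces the linearization theorem. Section V constructs extensions, and Section VI removes repetitions. Section VII gives examples showing that the bounds are sharp. Conventions and estimates on group cohomology are in the appendices.

## II. Classification by linear algebra

A UMTC is specified by its fusion rules, its quantum dimensions $d_a$, and all entries of its $F$- and $R$-matrices. The gauge need not be unitary. We call the number of entries the *size* $n$. The global dimension $D=\sum_a d_a^2$ is at most $n$ (Appendix A).

A *step* is a bit operation, or an arithmetic operation or equality test on complex numbers. Finding the roots of a one-variable polynomial of degree $k$ counts as $k$ steps. All algorithms are deterministic, and logarithms have base 2.

Two $G$-crossed extensions are *equivalent* if they are related by an equivalence of $G$-crossed BTCs that fixes the group labels. It may act on $\mathcal C$ by any braided autoequivalence. We write $\mathrm{Eq}(\mathcal C,\mathcal C')$ for the set of braided equivalences modulo monoidal natural isomorphism.

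**Theorem 1.** *Let $\mathcal C$ be a UMTC of size $n$ and let $G$ be a nontrivial finite group. In*
$$2^{O(\log|G|\cdot\log^2(n|G|))}$$
*steps, one can list exactly one $G$-crossed extension of $\mathcal C$ from each equivalence class, with its fusion rules and its $F$-, $R$-, $U$- and $\eta$-symbols.*

**Theorem 2.** *Let $\mathcal C,\mathcal C'$ be UMTCs of size at most $n$. In $n^{O(\log n)}$ steps, one can list $\mathrm{Eq}(\mathcal C,\mathcal C')$, giving for each class its bijection of charges and its matrices $U(a,b;c)$ on splitting spaces. If the data are given in a number field and the input has bit length $n$, then $|\mathrm{Eq}(\mathcal C,\mathcal C')|$ can be computed in $n^{O(\log n)}$ bit operations.*

We now describe the linear system behind these results. Let
$$H=\bigoplus_a a\otimes\bar a,\qquad V_k=\mathrm{Hom}(\mathcal I,H^k),$$
where $\mathcal I$ is the vacuum and $H^k=H^{\otimes k}$. We call each factor $H$ a *handle*. The space $V_k$ is the state space in genus $k$, and $\dim V_k\le D^k$.

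A *move* is one of the following maps, tensored on either side with any number of spectator handles.

1. The sum of cups $u=\sum_a\cup_a:\mathcal I\to H$, or its adjoint $u^\dagger$.
2. A braid with at most six crossings on the strands of one or two handles, whose permutation preserves the parity of positions. Summands of the result that do not lie in $H$ or $H^2$ are discarded.

An *operation* is a formal linear combination of composites of moves. Its *width* is the largest number of handles occurring in it. An operation can be evaluated in any UMTC, and a prime denotes evaluation in $\mathcal C'$.

A braided equivalence $\varphi:\mathcal C\to\mathcal C'$ identifies $\varphi(H)$ with $H'$ canonically, by matching cups. It therefore gives linear maps $\Phi_k(\varphi):V_k\to V'_k$, which depend only on its class. They satisfy
$$\Phi_j\,o=o'\,\Phi_i\qquad\text{for every move }o:H^i\to H^j.\tag{1}$$
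These equations are linear in the $\Phi_k$, and they involve no choice of relabeling.

**Theorem 3.** *Let $\mathcal C,\mathcal C'$ be UMTCs of global dimension at most $D$, and let $\ell=\lceil8\log D\rceil+16$. Impose Eq. (1) for $i,j\le4\ell+4$ only. The maps $\Phi_\ell$ occurring in solutions form a vector space, and the family $\Phi_\ell(\varphi)$, $\varphi\in\mathrm{Eq}(\mathcal C,\mathcal C')$, is a basis of it.*

## III. Eliminating a handle

We will show that the identity on $\ell+1$ handles factors through $\ell$ handles.

**Proposition 4.** *In the setting of Theorem 3, there are finitely many operations $\alpha_w:H^{\ell+1}\to H^\ell$ and $\beta_w:H^\ell\to H^{\ell+1}$ of width at most $2\ell+2$ such that*
$$\sum_w\beta_w\alpha_w=1\tag{2}$$
*in both $\mathcal C$ and $\mathcal C'$.*

Three facts about operations will be used.

**(O1)** Every pure braid on the $2k$ strands of $H^k$ is an operation of width $k$. Indeed, each standard generator is conjugate to a move by exchanges of adjacent handles.

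**(O2)** Let $\sigma$ be a move exchanging the first and third strands of $H^2$. Then $\delta=\sigma^\dagger\sigma$ projects onto equal charges of the two handles. Hence $(1\otimes u^\dagger)\delta(1\otimes u)$, which has width 2, multiplies the summand $a\otimes\bar a$ by $d_a$.

**(O3)** The adjoint of an operation is an operation of the same width. If an operation $T$ is self-adjoint in both categories, any function of $T$ is an operation of the same width, by polynomial interpolation on the union of the two spectra.

In the next two subsections we work in one category, of global dimension $D$.

### A. Averaging over probe anyons

Let $P=a_1\otimes\cdots\otimes a_\ell$ be a row of probe anyons. We consider families $y=(y_P)$ of endomorphisms of objects containing these $\ell$ factors, with one member for each choice of the charges. On such families, define the positive trace
$$\tau(y)=\sum_{a_1,\dots,a_\ell}\Big(\prod_i\frac{d_{a_i}}D\Big)\mathrm{Tr}\,y_P$$
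and the norms $\|y\|_1=\tau(|y|)$ and $\|y\|_2=\tau(y^\dagger y)^{1/2}$. We use the same notation for fewer probes. Note that $\tau(z\otimes1_P)=\mathrm{Tr}\,z$.

Let $X=\bigoplus_b b$, and let $p_b$ be the projector onto $b$. For $\epsilon\in\{\pm\}^\ell$, let $c_\epsilon:X\otimes P\to P\otimes X$ pass $X$ over or under $a_i$ according to $\epsilon_i$. Angle brackets denote the uniform average over $\epsilon$. Put $\kappa=2^{-\ell/2}$.

For any object $Y$ and any $z\in\mathrm{End}(X\otimes Y)$, set
$$E(z)=\sum_b d_b^{-1}\,p_b\otimes\mathrm{Tr}_b(z_{bb}).$$
This is the orthogonal projection of $z$ onto $\mathrm{End}(X)\otimes\mathrm{End}(Y)$. Let $E(z)_P$ be the result of inserting $1_P$ between the two factors.

**Lemma 5.** *For $z\in\mathrm{End}(X\otimes Y)$,*
$$\big\|\langle c_\epsilon^{-1}(1_P\otimes z)c_\epsilon\rangle-E(z)_P\big\|_2\le\kappa\|z\|_2.$$
*The reflected statement holds for $z\in\mathrm{End}(Y\otimes X)$ and $\langle c_\epsilon(z\otimes1_P)c_\epsilon^{-1}\rangle$.*

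*Proof.* For a single probe $a$, put $\Theta_\pm(z)=c_\pm^{-1}(1_a\otimes z)c_\pm$. Both maps are isometries, and both send $p_b\otimes y$ to $p_b\otimes1_a\otimes y$. They preserve the condition $E(z)=0$, because the loop closing $X$ can be pulled across $a$.

Let $M$ be the double braid of $a$ with $X$. By cyclicity,
$$\tau\big(\Theta_+(z)^\dagger\Theta_-(z_1)\big)=\sum_a\frac{d_a}D\,\mathrm{Tr}\big[(1_a\otimes z^\dagger)M(1_a\otimes z_1)M^{-1}\big].$$
In this diagram, the $a$ strand is an $\omega$-loop (Appendix A) around the two $X$ strands that join $z^\dagger$ to $z_1$. It forces them to carry the same charge $b$, and it replaces them by $d_b^{-1}$ times a cap and a cup. The value is therefore $\mathrm{Tr}\big(E(z)^\dagger E(z_1)\big)$.

Thus $\Theta_+$ and $\Theta_-$ map the kernel of $E$ isometrically onto orthogonal subspaces of the kernel of $E$. Now
$$c_\epsilon^{-1}(1_P\otimes z)c_\epsilon=\Theta_{\epsilon_1}\cdots\Theta_{\epsilon_\ell}(z),$$
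where the probes already passed are counted as part of $Y$. If $E(z)=0$, these $2^\ell$ elements are pairwise orthogonal, as one sees at the first index where two sign sequences differ. Their average has norm $\kappa\|z\|_2$. Applying this to $z-E(z)$ proves the first statement. The second follows by reflecting the diagrams. ∎

### B. Absorbing handles into the probes

Regard $H$ as a summand of $X\otimes\bar X$. Let $m=\sum_b\sqrt{d_b}\,\cap_b:H\to\mathcal I$, extended by zero to $X\otimes\bar X$. Then $mm^\dagger=D$. Define $B_\epsilon:H\otimes P\to P$ by
$$B_\epsilon=(1_P\otimes m)(c_\epsilon\otimes1_{\bar X})(1_X\otimes c_{\bar X,P}).\tag{3}$$
One anyon of the pair passes over all the probes, the other weaves through them, and the two annihilate. The operator norm of $B_\epsilon$ is $\sqrt D$.

Let $T=\langle B_\epsilon^\dagger B_\epsilon\rangle$. The morphism $E(m^\dagger m)$ is the projector onto $H$, and $\|m^\dagger m\|_2=D$. Lemma 5 therefore gives
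$$\|T-1\|_2\le D\kappa.\tag{4}$$

For $z\in\mathrm{End}(Y\otimes H)$, put
$$\Delta(z)=\langle B_\epsilon(z\otimes1_P)B_\epsilon^\dagger\rangle-\mathrm{Tr}_H(z)\otimes1_P.$$
Naturality of the braiding lets us rewrite Eq. (3) as
$$B_\epsilon=J\,(1_{\bar X}\otimes c_\epsilon)(c_{\bar X,X}^{-1}\otimes1_P),\qquad J=(1_P\otimes m)\,c_{\bar X,P\otimes X}.$$
Apply the reflected form of Lemma 5 to $\tilde z=c_{\bar X,X}^{-1}\,z\,c_{\bar X,X}$. The main term is $\sum_b d_b^{-1}\mathrm{Tr}_b(\tilde z_{bb})\otimes1_P\otimes p_b$. Conjugation by $J$ closes the $\bar b$ strand and multiplies by $d_b$, which turns this term into $\mathrm{Tr}_H(z)\otimes1_P$. Since $\|J\|^2=D$,
$$\|\Delta(z)\|_2\le D\kappa\|z\|_2.\tag{5}$$

We need a trace-norm bound that is independent of $Y$. Let $z\ge0$, write $W=Y\otimes H$, and let $\iota:\mathcal I\to\bar H\otimes H$ be the cup. Bending one leg gives $z^{1/2}=(v\otimes1_H)(1_W\otimes\iota)$, where $v:W\otimes\bar H\to Y$ and $\mathrm{Tr}\,v^\dagger v=\mathrm{Tr}\,z$. Hence
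$$\Delta(z)=(v\otimes1_P)\big(1_W\otimes\Delta(\iota\iota^\dagger)\big)(v\otimes1_P)^\dagger.$$
Split the self-adjoint element $\Delta(\iota\iota^\dagger)$ into its positive and negative parts. Cauchy–Schwarz, Eq. (A1), and Eq. (5) with $\|\iota\iota^\dagger\|_2=D$ then give
$$\|\Delta(z)\|_1\le\tau\Big[\big(\mathrm{Tr}_W(v^\dagger v)\otimes1_P\big)\,\big|\Delta(\iota\iota^\dagger)\big|\Big]\le D^2\kappa\,\mathrm{Tr}\,z.\tag{6}$$

To keep errors from growing under iteration, we normalize the $B_\epsilon$, in the spirit of the square-root measurement of quantum information theory. Let $f(t)=2/(1+t)$, and define
$$K_\epsilon=B_\epsilon f(T),\qquad\Lambda(y)=\langle K_\epsilon\,y\,K_\epsilon^\dagger\rangle.$$
Then $\langle K_\epsilon^\dagger K_\epsilon\rangle=4T(1+T)^{-2}\le1$. So $\Lambda$ is positive and trace non-increasing, and it does not increase $\|\cdot\|_1$ on self-adjoint elements.

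For $t\ge0$ we have $0<f(t)\le2$ and $|f(t)-1|\le|t-1|$. Write $y=z\otimes1_P$ and $f=1_Y\otimes f(T)$. By Eqs. (4) and (A1),
$$\|(f-1)y^{1/2}\|_2^2=\tau\big[(\mathrm{Tr}_Yz\otimes1_P)(f(T)-1)^2\big]\le D^2\kappa^2\,\mathrm{Tr}\,z.$$
It follows that
$$\|fyf-y\|_1\le3\,\|(f-1)y^{1/2}\|_2\,\|y^{1/2}\|_2\le3D\kappa\,\mathrm{Tr}\,z.$$
Conjugation by $B_\epsilon$ costs a factor of at most $D$. Adding Eq. (6), we obtain, for every $Y$ and every $z\ge0$,
$$\|\Lambda(z\otimes1_P)-\mathrm{Tr}_H(z)\otimes1_P\|_1\le4D^2\kappa\,\mathrm{Tr}\,z.\tag{7}$$
Absorbing a handle thus leaves the probes almost unchanged, and they can be used again.

### C. Proof of Proposition 4

Let $z\in\mathrm{End}(H^{\ell+1})$ be positive and nonzero, and absorb the handles one at a time. Equation (7) and the contraction property of $\Lambda$ give
$$\|\Lambda^{\ell+1}(z\otimes1_P)-(\mathrm{Tr}\,z)1_P\|_1\le4(\ell+1)D^22^{-\ell/2}\,\mathrm{Tr}\,z<\mathrm{Tr}\,z.$$
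The last inequality holds because $2^{\ell/4}\ge16D^2$ and $4\cdot2^{\ell/4}>\ell+1$. Since $\|1_P\|_1=1$, we conclude that $\Lambda^{\ell+1}(z\otimes1_P)\ne0$.

For a sequence $w$ of $\ell+1$ sign vectors, let $K_w:H^{\ell+1}\otimes P\to P$ be the corresponding composite of the $K_\epsilon$. We have shown that $K_w(z\otimes1_P)\ne0$ for some $w$ and $P$.

Identify $H^\ell$ with $\bigoplus_PP\otimes\bar P$ by a fixed braid that nests the cups. Set
$$\alpha_w=\Big(\bigoplus_PK_w\otimes1_{\bar P}\Big)\big(1_{H^{\ell+1}}\otimes u^{\otimes\ell}\big).$$
This is $K_w$ with its input probes bent upward, so $\alpha_wz\ne0$ for some $w$.

Under the same identification, $\bigoplus_PB_\epsilon\otimes1_{\bar P}$ is a pure braid followed by $m$ on the first handle. By (O1)–(O3), $\alpha_w$ is an operation of width at most $2\ell+2$, and the same operation serves for both categories.

Finally, $Q=\sum_w\alpha_w^\dagger\alpha_w$ is invertible in both categories. Otherwise the projector onto its kernel would be a nonzero positive $z$ killed by every $\alpha_w$. By (O3) we may take $\beta_w=Q^{-1}\alpha_w^\dagger$. ∎

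## IV. Solutions of the linear system

A *full solution* is a sequence $(\Phi_k)_{k\ge0}$ satisfying Eq. (1) for all moves. We first show that truncated solutions give full ones. We then show that the equivalences form a basis of the full solutions.

### A. Extension to all genera

Call a move, an $\alpha_w$ or a $\beta_w$, with any spectators, a *local map*. It involves at most $\ell+1$ consecutive handles.

Take a solution of the truncated system. By the width bound in Proposition 4, the maps $\Phi_0,\dots,\Phi_{3\ell+3}$ intertwine all local maps between these levels. We discard the higher $\Phi_k$ and redefine them inductively.

Suppose that $k>3\ell+3$ and that $\Phi_0,\dots,\Phi_{k-1}$ intertwine all local maps between their levels. Put
$$\Phi_k=\sum_w(\beta'_w\otimes1)\Phi_{k-1}(\alpha_w\otimes1)=\sum_w(1\otimes\beta'_w)\Phi_{k-1}(1\otimes\alpha_w).\tag{8}$$
Both formulas hold at level $k-1$, by Eq. (2). Substituting them shows that each sum in Eq. (8) equals
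$$\sum_{v,w}(\beta'_v\otimes1\otimes\beta'_w)\,\Phi_{k-2}\,(\alpha_v\otimes1\otimes\alpha_w),$$
so the two sums agree.

Let $o:H^i\to H^j$ be a local map with $\max(i,j)=k$. It has at least $\ell+1$ spectators on one side, say the left. Let $o_-$ be the same map with one spectator fewer on that side. Maps on disjoint handles commute, so
$$\Phi_jo=\sum_w(\beta'_w\otimes1)\Phi_{j-1}\,o_-(\alpha_w\otimes1)=\sum_w(\beta'_w\otimes1)\,o'_-\Phi_{i-1}(\alpha_w\otimes1)=o'\Phi_i.$$
This completes the induction. Hence every truncated solution agrees with a full solution up to level $3\ell+3$.

A full solution is determined by $\Phi_\ell$. The higher levels follow from Eq. (2). The lower levels follow from Eq. (1), because $u^\dagger u$ is a nonzero scalar. In particular, the space of full solutions is finite-dimensional.

### B. Reconstruction of equivalences

Let $\mathcal R$ be spanned by bilinear symbols $[y|x]$, with $x\in V_k$ and $y\in\mathrm{Hom}(H'^k,\mathcal I)$, subject to $[y|ox]=[yo'|x]$ for all moves $o$. Its linear dual is the space of full solutions, via $[y|x]\mapsto y\,\Phi(x)$. The product
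$$[y|x]\,[y_1|x_1]=[y\otimes y_1\,|\,x\otimes x_1]$$
is well defined, and it is commutative because exchanging handles is a move.

The characters of $\mathcal R$ are the *multiplicative* solutions, meaning those with
$$\Phi_0=1,\qquad\Phi(x\otimes x_1)=\Phi(x)\otimes\Phi(x_1).$$
To see this, let $x\in V_k$ and $x_1\in V_{k_1}$. An $\omega$-loop around the first $k$ handles is an operation up to a nonzero scalar, by (O1) and (O2). So any full solution maps $x\otimes x_1$ into $V'_k\otimes V'_{k_1}$, where the functionals $y\otimes y_1$ separate vectors.

**Lemma 6.** *Every multiplicative solution comes from exactly one element of $\mathrm{Eq}(\mathcal C,\mathcal C')$.*

*Proof.* We first recover the bijection of charges. The cups $\cup_a$ form a basis of $V_1$, and $\Phi_1\otimes\Phi_1$ intertwines the projectors $\delta$ of (O2). Hence $\Phi(\cup_a)$ is a multiple of a single cup, and distinct charges have disjoint supports. No $\Phi(\cup_a)$ vanishes, since $u'^\dagger\Phi(\cup_a)=d_a$. The equation $\Phi(u)=u'$ now shows that $\Phi$ maps cups bijectively to cups, preserving $d_a$.

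We identify the two sets of charges by this bijection. The projector onto charge $a$ in the last handle is $x\mapsto d_a^{-1}(1\otimes u^\dagger)\delta(x\otimes\cup_a)$. So $\Phi$ respects the charge of that handle, and by exchanging handles it respects the charge of each.

Next we define $\Phi$ on more general spaces. A *word* $W$ is a sequence of charges, each oriented up or down. Its *degree* is the integer vector that counts each charge with signs. If $W$ has degree zero, a braid takes it to a word $a_1\bar a_1\cdots a_k\bar a_k$. Transporting $\Phi$ along this braid defines
$$\Phi_W:\mathrm{Hom}_{\mathcal C}(\mathcal I,W)\to\mathrm{Hom}_{\mathcal C'}(\mathcal I,W).$$
Two choices of braid differ by a product of handle exchanges, moves $\sigma$ on handles of equal charge, and a pure braid. So $\Phi_W$ does not depend on the choice.

These maps commute with crossings by construction. They commute with $\cup_a$ and $\cap_a$, which can be slid to the end of the word. Closing a single crossing then shows that the twists $\theta_a$ agree in the two categories. Cups and caps of the other orientation differ from $\cup_a$ and $\cap_a$ by a crossing and a twist. Thus the $\Phi_W$ commute with all colored framed tangles between words of degree zero.

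To reach arbitrary words, define a commutative algebra $\mathcal S$ in the same way as $\mathcal R$, using all words and all colored framed tangles. It is graded by degree, and the $\Phi_W$ define a character of $\mathcal S_0$, with kernel $\mathfrak m$. Since $\mathfrak m\mathcal S\cap\mathcal S_0=\mathfrak m$, some maximal ideal of $\mathcal S$ contains $\mathfrak m$. Its residue field has countable dimension over $\mathbb C$, so it is $\mathbb C$. The character therefore extends to $\mathcal S$.

We obtain maps $\Phi_W$ for all words, commuting with all tangles. They are multiplicative, by the $\omega$-loop argument above. Bending legs defines $\Phi$ on every $\mathrm{Hom}(W_1,W_2)$. In bent form, composition and tensor product are juxtaposition followed by a tangle, while identities and braidings are tangles. Hence $\Phi$ is a braided monoidal functor on words. It extends additively to $\mathcal C$, and it is an equivalence because it is bijective on simple objects. It induces the given solution.

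For uniqueness, take two equivalences inducing the same solution. They give characters $\chi_1,\chi_2$ of $\mathcal S$ that agree on $\mathcal S_0$. The degrees of words containing the vacuum form a subgroup $L$ of the degree lattice. For $\nu\in L$, choose $s\in\mathcal S_{-\nu}$ with $\chi_2(s)\ne0$. For $t\in\mathcal S_\nu$, the equality $\chi_1(st)=\chi_2(st)$ gives $\chi_2(t)=\lambda_\nu\chi_1(t)$, with $\lambda_\nu$ independent of $t$. Neither character vanishes on $\mathcal S_\nu$, so $\lambda$ is a homomorphism $L\to\mathbb C^\times$. It extends to the whole lattice, and its values $\gamma_a$ on the charges form a monoidal natural isomorphism between the two equivalences. ∎

It remains to show that $\mathcal R$ is reduced. Since $\mathcal R$ is finite-dimensional, it suffices to show that every point derivation $\partial$ at a character vanishes. By Lemma 6, we may assume that $\mathcal C'=\mathcal C$ and that the character is the identity solution. Then $\partial$ is a full solution with
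$$\partial(x\otimes x_1)=\partial x\otimes x_1+x\otimes\partial x_1.$$
Each $e^{t\partial}$ is a multiplicative solution. There are only finitely many of these, so $\partial=0$.

The characters of $\mathcal R$ therefore form a basis of its dual. Together with Section IV A, this proves Theorem 3. ∎

### C. Proof of Theorem 2

In fusion-tree bases, each move is a bounded composite of $F$-moves, $R$-moves, cups and caps. The truncated system has $n^{O(\log n)}$ equations and unknowns. Gaussian elimination finds its solutions and the dimension of their projection to level $\ell$, which is $|\mathrm{Eq}(\mathcal C,\mathcal C')|$. Over a number field, Gaussian elimination has polynomial bit complexity. This proves the last assertion of the theorem.

The algebra $\mathcal R$ is spanned by symbols of level $\ell$. Their products have level $2\ell\le3\ell+3$, so the computed solutions give the multiplication table of $\mathcal R$. Simultaneous diagonalization finds its characters, and hence $\Phi_1(\varphi)$ and $\Phi_2(\varphi)$ for every $\varphi$.

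The map $\Phi_1$ is the bijection of charges. The map $\Phi_2$ acts on $V_2\cong\bigoplus_{a,b,c}\mathrm{End}(V^{ab}_c)$ by conjugation with $U(a,b;c)$. It thus determines each $U(a,b;c)$ up to a scalar $\lambda(a,b;c)$. For each distinct pair $(\Phi_1,\Phi_2)$, compatibility with the $F$- and $R$-symbols becomes a system of equations
$$\frac{\lambda(a,b;e)\,\lambda(e,c;d)}{\lambda(b,c;f)\,\lambda(a,f;d)}=\text{const},\qquad\frac{\lambda(a,b;c)}{\lambda(b,a;c)}=\text{const}.$$
The solutions form finitely many cosets of the torus of natural isomorphisms $\gamma_a\gamma_b/\gamma_c$. Smith normal form, which is computable in polynomial time [19], gives one representative of each coset. Powers are computed by repeated squaring, and each root extracted has degree at most the number of cosets. By Theorem 3, the total number of cosets is at most $D^{2\ell}$. ∎

## V. Basic data generated from a symmetry action

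Once the symmetry action is known, an extension can be constructed in polynomial time. This supplies the starting theory needed by the torsor method of Ref. [4].

**Proposition 7.** *Let $\rho:G\to\mathrm{Eq}(\mathcal C,\mathcal C)$ be a homomorphism, given by representative autoequivalences. Each of the following takes $(n|G|)^{O(1)}$ steps:*

1. *computing the obstruction in $H^3_{[\rho]}(G,\mathcal A)$ and, if it vanishes, one fractionalization class;*
2. *computing the obstruction in $H^4(G,\mathrm U(1))$ of that class shifted by a given $\mathfrak t\in Z^2_{[\rho]}(G,\mathcal A)$;*
3. *computing the basic data of an extension, if this obstruction also vanishes.*

We use two results from extension theory.

**(E1)** [2, Theorem 1.1 and Section 5]. The group of invertible $\mathcal C$-module categories is isomorphic to $\mathrm{Eq}(\mathcal C,\mathcal C)$. To recover the module category of $\varphi$, take the canonical algebra $\bigoplus_a a\boxtimes\bar a$ in $\mathcal C\boxtimes\mathcal C^{\rm rev}$. Apply $\varphi^{\pm1}$ to the first factor, with the sign fixed by convention, and then apply the tensor product functor to $\mathcal C$. The module category consists of the modules over any indecomposable summand of the resulting algebra.

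**(E2)** [2, Theorem 7.12; 10, Sections 2 and 8]. The $G$-crossed extensions of $\mathcal C$ correspond to monoidal 2-functors from $G$ to the Picard 2-groupoid of $\mathcal C$. Equivalences that are the identity on $\mathcal C$ correspond to equivalences of these 2-functors.

We spell out (E2) in terms of algebras, writing $\circ$ for the tensor product of bimodules over the middle algebra. An extension consists of algebras $A_{\bf g}$ as in (E1), invertible $(A_{\bf g}\otimes A_{\bf h},A_{\bf gh})$-bimodules $M_{{\bf g},{\bf h}}$, and isomorphisms
$$\mu_{{\bf g},{\bf h},{\bf k}}:(M_{{\bf g},{\bf h}}\otimes A_{\bf k})\circ M_{{\bf gh},{\bf k}}\to(A_{\bf g}\otimes M_{{\bf h},{\bf k}})\circ M_{{\bf g},{\bf hk}}\tag{9}$$
satisfying the pentagon identity. These data are taken to be trivial when a group label is the identity. Invertible bimodules between two such algebras are simple. When they exist, their isomorphism classes form a torsor over $\mathcal A$.

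*Proof of Proposition 7.* We store objects of $\mathcal C$ by their multiplicities and morphisms by block matrices. Spaces of bimodule maps are then solution spaces of linear equations, and $\circ$ is a cokernel. The bimodule categories involved are semisimple [20], and every simple $(A,A_1)$-bimodule occurs in some $A\otimes a\otimes A_1$. To split a bimodule that is not simple, take an eigenspace of a nonscalar endomorphism, and recurse on it and on the quotient. All of this takes time polynomial in $n$ and in the quantum dimensions of the objects. The algebra in (E1) has dimension $D$, so every object below has dimension $D^{O(1)}$.

Construct the $A_{\bf g}$ by (E1). For each ${\bf g},{\bf h}$, search the simple bimodules for an invertible $M_{{\bf g},{\bf h}}$. The two sides of Eq. (9) differ by a unique Abelian anyon, and these anyons form a cocycle representing the first obstruction. Shifting the $M_{{\bf g},{\bf h}}$ by an $\mathcal A$-valued cochain changes this cocycle by its coboundary [2, Section 8]. Smith normal form decides whether the cocycle can be removed, and removes it if so. This proves the first assertion.

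Now shift by $\mathfrak t$ and choose any isomorphisms $\mu$. The two sides of the pentagon are isomorphisms of simple bimodules. Their ratio is a scalar $\mathscr O({\bf g},{\bf h},{\bf k},{\bf l})$, which represents the second obstruction. Rescaling $\mu$ by a cochain $\mathscr X$ multiplies $\mathscr O$ by $\mathrm d\mathscr X$. We solve $\mathrm d\mathscr X=\mathscr O^{-1}$, or show that no solution exists, by Smith normal form. The roots needed have degree dividing $|G|$.

The ${\bf g}$-defects are the simple right $A_{\bf g}$-modules. The product of $x_{\bf g}$ and $y_{\bf h}$ is $(x_{\bf g}\otimes y_{\bf h})\circ M_{{\bf g},{\bf h}}$, and Eq. (9) gives the associator. Choosing bases of module maps yields the fusion rules and the $F$-symbols.

The crossed braiding is characterized in the proof of Ref. [2, Theorem 7.12]. For each simple $y$ and each ${\bf g}$, there is a unique simple ${}^{\bf g}y$ such that $x\mapsto x\otimes y$ and $x\mapsto{}^{\bf g}y\otimes x$ are isomorphic $\mathcal C$-module functors on the ${\bf g}$-sector. This isomorphism is the crossed braiding, and it is unique up to a scalar, which is a symmetry action gauge choice. For each candidate ${}^{\bf g}y$, the conditions on it are linear equations. Solving them gives the action on defects and the $R$-symbols. The two heptagon equations [3] then express the $U$- and $\eta$-symbols in terms of $F$ and $R$. ∎

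## VI. Equivalences of $G$-crossed extensions

We now prove Theorem 1. Put $s=\log|G|$, so that $G$ has a generating set with at most $s$ elements.

By Theorem 2 we can list $\mathrm{Eq}(\mathcal C,\mathcal C)$. It has at most $D^{2\ell}$ elements, and it is faithfully represented by the matrices $\Phi_\ell$. Trying all images of the generators lists all symmetry actions, of which there are at most $D^{2\ell s}$.

For each unobstructed action, run through representatives of $H^2_{[\rho]}(G,\mathcal A)$. For each class with vanishing second obstruction, rescale $\mu$ by representatives of $H^3(G,\mathrm U(1))$. Both sets of representatives are found by Smith normal form. By (E2), the resulting list contains every extension up to equivalence. By Appendix B, its length is at most
$$D^{2\ell s}\,|\mathcal A|^{s^2}\,2^{s^3}=2^{O(s(s+\log n)^2)}.\tag{10}$$

It remains to compare two entries $(A,M,\mu)$ and $(\hat A,\hat M,\hat\mu)$. An equivalence between them restricts to some $\varphi\in\mathrm{Eq}(\mathcal C,\mathcal C)$. We try each $\varphi$, applying it to all the data of the first entry. This reduces the problem to equivalences that are the identity on $\mathcal C$. By (E2), such an equivalence consists of invertible $(A_{\bf g},\hat A_{\bf g})$-bimodules $Z_{\bf g}$ and isomorphisms
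$$\nu_{{\bf g},{\bf h}}:M_{{\bf g},{\bf h}}\circ Z_{\bf gh}\to(Z_{\bf g}\otimes Z_{\bf h})\circ\hat M_{{\bf g},{\bf h}}\tag{11}$$
that carry $\mu$ to $\hat\mu$.

Equation (11) determines $Z_{\bf gh}$ up to isomorphism from $Z_{\bf g}$ and $Z_{\bf h}$. There are therefore at most $|\mathcal A|^s$ families $Z$ to try. For each, test whether the isomorphisms (11) exist, and choose them arbitrarily if they do. Compatibility with $\mu$ and $\hat\mu$ then fails by a scalar 3-cochain. Rescaling $\nu$ changes this cochain by an arbitrary coboundary, so Smith normal form decides whether it can be removed.

One comparison takes $D^{2\ell}|\mathcal A|^s(n|G|)^{O(1)}$ steps. Comparing all pairs and keeping one entry per class stays within a bound of the form (10). This proves Theorem 1. ∎

Theorem 2 also applies beyond the modular case, including the super-modular categories that describe fermionic phases.

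**Corollary 8.** *For unitary fusion categories $\mathcal E,\mathcal E'$ of size at most $n$, Morita equivalence and tensor equivalence can be decided in $n^{O(\log n)}$ steps. So can braided equivalence, if braidings are given.*

*Proof.* The center $Z(\mathcal E)$ is a UMTC of global dimension $(\dim\mathcal E)^2$ [21]. Its simple objects are the summands of the induced objects $I(x)=\bigoplus_y y\otimes x\otimes\bar y$, whose half-braidings are explicit. Splitting them as in Section V computes the data of $Z(\mathcal E)$ in polynomially many steps; compare Ref. [15]. Theorem 2 then lists all braided equivalences $\varphi:Z(\mathcal E)\to Z(\mathcal E')$.

The categories are Morita equivalent if and only if this list is nonempty [22]. If they are braided, they embed in their centers, and they are braided equivalent if and only if some $\varphi$ maps one embedded copy onto the other.

Finally, $\mathcal E$ is tensor equivalent to the category of modules over the connected commutative algebra $I(\mathcal I)$ [23]. So $\mathcal E\simeq\mathcal E'$ if and only if $L=\varphi(I(\mathcal I))$ is isomorphic to $L'=I'(\mathcal I)$ as an algebra, for some $\varphi$. This holds exactly when some simple $(L,L')$-bimodule $Z$ contains $\mathcal I$ and satisfies $\dim Z=\dim L=\dim L'$. Indeed, $L$ and $L'$ are simple as modules over themselves, so a nonzero map $\mathcal I\to Z$ induces isomorphisms $L\to Z\leftarrow L'$. Their composite is an algebra isomorphism. The converse is clear, and the simple bimodules are listed as in Section V. ∎

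## VII. Example: toric codes and symmetry protected phases

Let $\mathcal C$ consist of $j$ copies of the toric code. Then $D=4^j$, $n=O(64^j)$ and $\dim V_k=4^{jk}$. The symmetry group contains $\mathrm{GL}_j(\mathbb F_2)$, which has order at least $2^{j(j-1)}$. Listing the symmetries therefore takes $n^{\Omega(\log n)}$ steps. The matrices $\Phi_k(\varphi)$ can be linearly independent only if $16^{jk}\ge2^{j(j-1)}$, that is, only if $k\ge(j-1)/4$. So the listing time in Theorem 2 and the genus in Theorem 3 are optimal up to their constants.

Now let $\mathcal C$ be trivial and let $G=\mathbb Z_2^s$. The extensions are the symmetry protected topological phases, and their equivalence classes are the elements of $H^3(G,\mathrm U(1))$. There are at least $2^{\binom s3}$ of them. So the cubic exponent in Theorem 1 is also necessary.

These are lower bounds on the length of the output, and they do not exclude a faster test for equivalence alone. We have not optimized the constants, which are too large for direct numerical use. The estimates of Section III rely on positivity, and we do not know whether Theorems 1–3 hold without unitarity.

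## Appendix A: Background and notation

We use the graphical calculus of Refs. [3,24] and suppress associators and identity factors. The braiding $c_{Y,Z}:Y\otimes Z\to Z\otimes Y$ is unitary. Cups $\cup_a:\mathcal I\to a\otimes\bar a$ and caps $\cap_a=\cup_a^\dagger$ satisfy $\cap_a\cup_a=d_a$. This relation determines the cap from the cup in any gauge, so the algorithms never need the adjoint itself.

The symbol $\mathrm{Tr}$ denotes the categorical trace, and $\mathrm{Tr}_Y$ closes the strands $Y$ without normalization. Bending a leg of a morphism $v$ preserves $\mathrm{Tr}\,v^\dagger v$. Since every $d_a\ge1$, a positive endomorphism $z$ satisfies
$$\|z\|\le(\mathrm{Tr}\,z^2)^{1/2}\le\mathrm{Tr}\,z.\tag{A1}$$

An $\omega$-loop is an untwisted circle labeled by $\sum_a(d_a/D)\,a$. In a modular category, it projects the strands that it encircles onto trivial total charge [24, Section 3.1].

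The dimension $d_a$ is an eigenvalue of the fusion matrix of $a$, so $d_a^2\le\sum_{b,c}(N_{ab}^c)^2$. The matrix $F^{\mathcal Iab}_c$ has $(N_{ab}^c)^2$ entries, and hence $D\le n$. Conversely, $\dim\mathrm{End}(a\otimes b\otimes c)\le(d_ad_bd_c)^2$, so $n=O(D^3)$.

## Appendix B: Group cohomology

For finite $G$, the coefficients $\mathbb C^\times$ and $\mathrm U(1)$ give the same cohomology in positive degrees. We verify the standard estimates
$$|H^2_{[\rho]}(G,\mathcal A)|\le|\mathcal A|^{s^2},\qquad|H^3(G,\mathrm U(1))|\le2^{s^3},\qquad s=\log|G|.$$

Restriction to a Sylow $p$-subgroup $S$, of order $p^j$, is injective on $p$-primary parts. If $j\ge1$, let $\bar S$ be the quotient of $S$ by a central subgroup of order $p$. The Lyndon–Hochschild–Serre spectral sequence gives
$$\dim H^2(S,\mathbb Z_p)\le\dim H^2(\bar S,\mathbb Z_p)+j,$$
$$|H^3(S,\mathrm U(1))|\le p\,|H^2(\bar S,\mathbb Z_p)|\,|H^3(\bar S,\mathrm U(1))|.$$
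By induction, $\dim H^2(S,\mathbb Z_p)\le j^2$ and $|H^3(S,\mathrm U(1))|\le p^{j^3}$. The $p$-part of $\mathcal A$ has a filtration by $S$-submodules whose quotients are trivial modules $\mathbb Z_p$. Multiplying over these quotients and over all primes, and using $j\le s$, gives both estimates.

## References

[1] V. Turaev, *Homotopy Quantum Field Theory* (EMS, 2010).

[2] P. Etingof, D. Nikshych and V. Ostrik, Fusion categories and homotopy theory, Quantum Topol. **1**, 209 (2010).

[3] M. Barkeshli, P. Bonderson, M. Cheng and Z. Wang, Symmetry fractionalization, defects, and gauging of topological phases, Phys. Rev. B **100**, 115147 (2019).

[4] D. Aasen, P. Bonderson and C. Knapp, Torsorial actions on $G$-crossed braided tensor categories, arXiv:2107.10270.

[5] A. Davydov, Bogomolov multiplier, double class-preserving automorphisms, and modular invariants for orbifolds, J. Math. Phys. **55**, 092305 (2014).

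[6] R. Kobayashi and M. Barkeshli, Soft symmetries of topological orders, arXiv:2501.03314.

[7] M. Mignard and P. Schauenburg, Modular categories are not determined by their modular data, Lett. Math. Phys. **111**, 60 (2021).

[8] R. Luo and J. Tian, Inequivalent modular tensor categories with identical $S$, $T$ and $W$, arXiv:2609.33231.

[9] T. Hagge and M. Titsworth, Geometric invariants for fusion categories, arXiv:1509.03275.

[10] A. Davydov and D. Nikshych, Braided Picard groups and graded extensions of braided tensor categories, arXiv:2006.08022.

[11] C. Edie-Michell, Equivalences of graded fusion categories, arXiv:1711.00645.

[12] M. Bischoff and C. Jones, Computing fusion rules for spherical $G$-extensions of fusion categories, arXiv:1909.02816.

[13] D. Bulmash and M. Barkeshli, Absolute anomalies in (2+1)D symmetry-enriched topological states and exact (3+1)D constructions, Phys. Rev. Research **2**, 043033 (2020).

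[14] D. Barter, J. C. Bridgeman and R. Wolf, Computing associators of endomorphism fusion categories, arXiv:2110.03644.

[15] F. Mäurer and U. Thiel, Computing the center of a fusion category, arXiv:2406.13438.

[16] J. Berean-Dutcher, C. Córdova, J. Parra-Martinez and R. Tuddenham, Computing $F$-symbols from modular data, arXiv:2611.24753.

[17] P. Erdős and A. Rényi, Probabilistic methods in group theory, J. Analyse Math. **14**, 127 (1965).

[18] P. Deligne and J. S. Milne, Tannakian categories, in Lecture Notes in Math. **900** (Springer, 1982).

[19] R. Kannan and A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, SIAM J. Comput. **8**, 499 (1979).

[20] P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, Ann. of Math. **162**, 581 (2005).

[21] M. Müger, From subfactors to categories and topology II, J. Pure Appl. Algebra **180**, 159 (2003).

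[22] P. Etingof, D. Nikshych and V. Ostrik, Weakly group-theoretical and solvable fusion categories, Adv. Math. **226**, 176 (2011).

[23] A. Davydov, M. Müger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories, J. Reine Angew. Math. **677**, 135 (2013).

[24] B. Bakalov and A. Kirillov, Jr., *Lectures on Tensor Categories and Modular Functors* (AMS, 2001).
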